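\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coJ}{coJ}

\begin{document}

\title[On coboundary pseudo-bialgebras]
{On coboundary pseudo-bialgebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boyallian and Liberati that
characterizes coboundary Lie pseudo-bialgebras. The coinvariants of the
tensor powers of a Lie $H$-pseudoalgebra fit together into an ordinary Lie
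algebra, in which the pseudoalgebra CYBE is the usual CYBE. The theorem
follows from two applications of the Jacobi identity of this Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

Kac's Lie conformal algebras \cite{K} are modules over $\kk[\partial]$ whose
bracket encodes the commutators of chiral fields. Allowing any cocommutative
Hopf algebra $H$ in place of $\kk[\partial]$ leads to the Lie
$H$-pseudoalgebras of Bakalov, D'Andrea and Kac \cite{BDK}.

In \cite{BL}, Boyallian and Liberati define Lie pseudo-bialgebras and
determine the tensors $r\in L\ot L$ whose coboundary makes a Lie
pseudoalgebra $L$ into one \cite[Theorem 5.3]{BL}. This theorem produces the
pseudoalgebra form of the classical Yang--Baxter equation (CYBE). It extends
results of Drinfeld \cite{D} for $H=\kk$ and of Liberati \cite{L} for
$H=\kk[\partial]$. Its proof expands the two relevant expressions into
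twenty-one terms, each with its own pattern of $H$-actions, and cancels them
in groups. The cocycle condition rests separately on the tensor product of
$L$-modules \cite[Lemma 4.1]{BL} and on the cohomology complex of \cite{BDK}.

Here we prove the same theorem from the axioms, for arbitrary $H$, $L$ and
$r$, without that expansion and without modules over $L$, cohomology or
duals. Sections \ref{s:hopf} and \ref{s:pseudo} fix the notation. In Section
\ref{s:lie} we build an ordinary Lie algebra $\g$ in which
$r_{12},r_{13},r_{23}$ make sense, as they do in $U(L)^{\ot3}$ when $H=\kk$.
In Section \ref{s:cob} we read off the cocycle condition and the co-Jacobi
criterion from the Jacobi identity of $\g$. Manin triples and the double,
also studied in \cite{BL}, are not treated.

The ingredients have earlier sources. The formula for the bracket of $\g$ is
that of the Lie algebra $\mathcal A_YL=Y\ot_HL$ of \cite{BDK}, with the
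product of $Y$ replaced by a tensor product. Passing to coinvariants to get an
ordinary Lie algebra is standard for local functionals \cite{GD} and for
Lie${}^*$ algebras \cite{BD}. For conformal algebras, it is noted in
\cite{XBH} that the coboundary and the CYBE depend only on the coinvariant
class of $r$. Our last computation is a form of the classical one (see
\cite{D,ES}, and \cite[\S4.2]{KS} for a short argument by derived brackets
when $H=\kk$). What we add is the observation that this computation can be
carried out in $\g$, for every $H$.

\section{Preliminaries on Hopf algebras}\label{s:hopf}

\subsection{Notation}
We work over a field $\kk$ of characteristic $0$. Let $H$ be a cocommutative
Hopf algebra with coproduct $h\mapsto h_{(1)}\ot h_{(2)}$, counit
$\varepsilon$ and antipode $S$; then $S^2=\id$. Put $H_+=\ker\varepsilon$.
Summation signs in tensors are usually omitted.

We identify left and right $H$-modules by the rule $vh=S(h)v$, and let $H$ act
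on tensor products through the coproduct. By cocommutativity, permutations of
tensor factors are $H$-linear, and $(v\ot w)h=vh_{(1)}\ot wh_{(2)}$. A tensor
factor equal to $H$ is always regarded as a module under \emph{right}
multiplication.

\subsection{Coinvariants}
For an $H$-module $M$, write $\cl M=M/H_+M$, and let $\cl m$ be the class of
$m\in M$. As quotients of $V\ot W$,
\begin{equation}\label{e:bal}
\cl{V\ot W}=V\ot_HW;\qquad\text{in particular}\quad
\cl{vh\ot w}=\cl{v\ot hw}.
\end{equation}
Indeed, in the first quotient $v\ot hw=h_{(1)}(vh_{(2)}\ot w)$ becomes
$vh\ot w$, and in the second $h(v\ot w)$ becomes
$S(h_{(2)})h_{(1)}v\ot w=\varepsilon(h)\,v\ot w$. Taking $V=H$, we see that
\begin{equation}\label{e:free}
M\longrightarrow\cl{H\ot M},\qquad m\longmapsto\cl{1\ot m},
\qquad\text{is bijective.}
\end{equation}
Apply this to either copy of $H$ in $(H\ot H)\ot_HM=\cl{H\ot H\ot M}$. It
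follows that every element of this space can be written in each of the forms
\begin{equation}\label{e:nf}
(f\ot1)\ot_Hm\qquad\text{and}\qquad(1\ot g)\ot_Hm',
\end{equation}
with unique tensors $f\ot m$ and $g\ot m'$ in $H\ot M$ (cf.\ \cite{BDK}).

\section{Lie pseudoalgebras and pseudo-bialgebras}\label{s:pseudo}

This section contains only definitions, taken from \cite{BDK} and \cite{BL}.
The flips of $H\ot H$ and of $L\ot L$ are denoted by $\sigma$ and $\tau$.

\begin{definition}
A \emph{Lie $H$-pseudoalgebra} is an $H$-module $L$ with a linear map
$L\ot L\to(H\ot H)\ot_HL$, $a\ot b\mapsto[a*b]$, such that, for $a,b,c\in L$
and $f,g\in H$,
\begin{gather}
[fa*gb]=((f\ot g)\ot_H1)\,[a*b],\label{e:bil}\\
[b*a]=-(\sigma\ot_H\id)\,[a*b],\label{e:skew}\\
[a*[b*c]]-((\sigma\ot\id)\ot_H\id)\,[b*[a*c]]=[[a*b]*c].\label{e:jac}
\end{gather}
The iterated brackets are formed as follows. If $[a*b]=(f\ot g)\ot_He$,
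$[e*c]=(f'\ot g')\ot_He'$ and $[c*e]=(f''\ot g'')\ot_He''$, then
\begin{equation}\label{e:comp}
\begin{split}
[[a*b]*c]&=(ff'_{(1)}\ot gf'_{(2)}\ot g')\ot_He',\\
[c*[a*b]]&=(f''\ot fg''_{(1)}\ot gg''_{(2)})\ot_He''.
\end{split}
\end{equation}
\end{definition}

Using \eqref{e:nf}, write $[a*b]=(h^{a,b}\ot1)\ot_Hc_{a,b}$. For $a\in L$ and
$t\in L^{\ot n}$, define $a\cdot t\in H\ot L^{\ot n}$ by
\[
a\cdot(e_1\ot\dots\ot e_n)=\sum_{k=1}^n
h^{a,e_k}\ot(e_1\ot\dots\ot c_{a,e_k}\ot\dots\ot e_n).
\]
Let $\mu_n\colon H\ot L^{\ot n}\to L^{\ot n}$ be the action of $H$. If
$a\cdot t=h\ot t'$, put
\begin{equation}\label{e:delta}
a*t=(h\ot1)\ot_Ht',\qquad \delta_t(a)=\mu_n(a\cdot t)=ht'.
\end{equation}
The map $\delta_t\colon L\to L^{\ot n}$ is the \emph{coboundary} of $t$,
written $d(1\ot_Ht)$ in \cite{BL}.

\begin{definition}
A \emph{Lie pseudo-bialgebra} is a Lie $H$-pseudoalgebra $L$ with an
$H$-linear map $\delta\colon L\to L\ot L$ such that $\tau\delta=-\delta$, the
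map
\[
\coJ_\delta=(\id\ot\delta)\delta-(\tau\ot\id)(\id\ot\delta)\delta
-(\delta\ot\id)\delta
\]
vanishes (the co-Jacobi identity), and the cocycle condition holds:
\begin{equation}\label{e:cocycle}
a*\delta(b)-(\sigma\ot_H\id)\bigl(b*\delta(a)\bigr)
=(\id\ot_H\delta)\,[a*b],\qquad a,b\in L.
\end{equation}
\end{definition}

\section{The Lie algebra of coinvariant tensors}\label{s:lie}

Fix a Lie $H$-pseudoalgebra $L$ and five labels $\alpha,\beta,1,2,3$, called
\emph{legs}. Put $L_1=L_2=L_3=L$, and let $L_\alpha=L_\beta=H$ with the zero
pseudobracket. The legs $\alpha,\beta$ will let us recover actual tensors from
coinvariants, by \eqref{e:free}. For a set $I$ of legs, let
\[
L_I=\bigotimes_{i\in I}L_i\quad(L_\emptyset=\kk),\qquad
\g_I=\cl{L_I},\qquad\text{and put}\quad\g=\bigoplus_I\g_I .
\]
A tensor factor is identified by its leg, so the factors may be written in any
order. When needed, superscripts show the legs: for instance,
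$(a\ot b)^{31}=b^1\ot a^3$.

Define a bracket $\g_I\ot\g_J\to\g_{I\cup J}$ as follows. It is zero unless
$I$ and $J$ have exactly one common leg $p$. In that case, for
$u\in L_{I\setminus\{p\}}$, $v\in L_{J\setminus\{p\}}$ and $a,b\in L_p$,
\begin{equation}\label{e:br}
\bigl[\cl{u\ot a},\cl{v\ot b}\bigr]=\cl{uf\ot vg\ot e}
\qquad\text{if}\quad[a*b]=(f\ot g)\ot_He,
\end{equation}
with $e$ in the leg $p$. The right side does not depend on how $[a*b]$ is
written, because $f\ot g\mapsto uf\ot vg$ is a map of right $H$-modules. By
\eqref{e:bil}, it takes the same value on $uh\ot a$ and on $u\ot ha$, and
likewise in the second argument. So the bracket is well defined, by
\eqref{e:bal}.

\begin{proposition}\label{p:lie}
$\g$ is a Lie algebra.
\end{proposition}

\begin{proof}
Skew-symmetry follows from \eqref{e:skew}. Let $x\in\g_I$, $y\in\g_J$,
$z\in\g_K$ be classes of decomposable tensors. We must show that
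\begin{equation}\label{e:J}
[x,[y,z]]-[y,[x,z]]=[[x,y],z].
\end{equation}
By skew-symmetry we are free to permute $x,y,z$. Unless all three terms
vanish, we may therefore assume that $[[x,y],z]\neq0$. Then $I\cap J=\{p\}$
and $(I\cup J)\cap K=\{q\}$ for some legs $p,q$. Exchanging $x$ and $y$ if
necessary, assume $q\in J$.

If $p=q$, any two of $I,J,K$ meet exactly in $p$. Write $x=\cl{u\ot a}$,
$y=\cl{v\ot b}$, $z=\cl{w\ot c}$ with $a,b,c\in L_p$. By \eqref{e:br} and
\eqref{e:comp}, the three terms of \eqref{e:J} are the images of the three
terms of \eqref{e:jac} under the map
\[
(f\ot g\ot l)\ot_He\longmapsto\cl{uf\ot vg\ot wl\ot e}.
\]

If $p\ne q$, then $I\cap K=\emptyset$, so $[x,z]=0$. Write $x=\cl{u\ot a}$,
$y=\cl{b\ot v\ot b'}$, $z=\cl{c\ot w}$ with $a,b\in L_p$ and $b',c\in L_q$.
By \eqref{e:nf} we can write
\[
[a*b]=(f\ot1)\ot_He,\qquad[b'*c]=(1\ot g)\ot_He'.
\]
With these choices, neither bracket changes the other legs of $y$. Hence
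$[x,[y,z]]$ and $[[x,y],z]$ both equal $\cl{uf\ot e\ot v\ot e'\ot wg}$.
\end{proof}

Both operations in \eqref{e:delta} can be expressed by brackets in $\g$.

\begin{lemma}
Let $I,J,K$ be pairwise disjoint sets of legs, where $K\subset\{1,2,3\}$ has
$n$ elements, taken in any fixed order. Let $u\in L_I$, $v\in L_J$, $a\in L$,
$t\in L^{\ot n}$, and write $a\cdot t=h\ot t'$. Then
\begin{align}
\sum_{k\in K}\bigl[\cl{u\ot a^k},\cl{v\ot t^K}\bigr]
&=\cl{uh\ot v\ot (t')^K},\label{e:act}\\
\sum_{k\in K}\bigl[\cl{u\ot a^k},\cl{t^K}\bigr]
&=\cl{u\ot\delta_t(a)^K}.\label{e:cob}
\end{align}
\end{lemma}

\begin{proof}
In the summand indexed by $k$, the only common leg is $k$. Computing it by
\eqref{e:br}, with the pseudobracket written in the form
$(h^{a,e}\ot1)\ot_Hc_{a,e}$, gives \eqref{e:act}. For \eqref{e:cob}, take
$J=\emptyset$, $v=1$, and use $\cl{uh\ot t'}=\cl{u\ot ht'}$.
\end{proof}

\section{Coboundary Lie pseudo-bialgebras}\label{s:cob}

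\subsection{The CYBE}
Let $r=\sum_ia_i\ot b_i\in L\ot L$. Written out, the tensor
$[[r,r]]\in L^{\ot3}$ of \cite[Theorem 5.3]{BL} is
\begin{align*}
[[r,r]]=\sum_{i,j}\Bigl(&c_{a_j,a_i}\ot S(h^{a_j,a_i})b_j\ot b_i
-a_i\ot c_{a_j,b_i}\ot S(h^{a_j,b_i})b_j\\
&-a_i\ot S(h^{b_j,b_i})a_j\ot c_{b_j,b_i}\Bigr).
\end{align*}
For distinct $k,l\in\{1,2,3\}$, put $r_{kl}=\cl{r^{kl}}\in\g$. By
\eqref{e:br}, the classes of the three terms above are $[r_{12},r_{13}]$,
$-[r_{23},r_{12}]$ and $-[r_{23},r_{13}]$, where the first argument of each
bracket carries the index $j$. Therefore
\begin{equation}\label{e:cybe}
C:=\cl{\,[[r,r]]^{123}\,}
=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].
\end{equation}

\subsection{The coboundary criterion}
We can now prove the theorem of Boyallian and Liberati.

\begin{theorem}[{\cite[Theorem 5.3]{BL}}]\label{t:main}
Let $L$ be a Lie $H$-pseudoalgebra and $r\in L\ot L$. Then $(L,\delta_r)$ is a
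Lie pseudo-bialgebra if and only if, for all $a\in L$,
\begin{enumerate}
\item $\delta_{r+\tau r}(a)=0$;
\item $\mu_3(a\cdot[[r,r]])=0$.
\end{enumerate}
More precisely, $\delta_r$ is always $H$-linear and satisfies
\eqref{e:cocycle}; it is skew-symmetric exactly when {\rm(1)} holds; and in
that case
\begin{equation}\label{e:main}
\coJ_{\delta_r}(a)=\mu_3(a\cdot[[r,r]]).
\end{equation}
\end{theorem}

\begin{proof}
Write $\delta=\delta_r$. For $a,b\in L$ and $k\in\{1,2,3\}$, put
$A_k=\cl{1^\alpha\ot a^k}$ and $B_k=\cl{1^\beta\ot b^k}$.

\smallskip\noindent\emph{Linearity and skew-symmetry.}
Since $\cl{1^\alpha\ot(ha)^k}=\cl{h^\alpha\ot a^k}$, formula \eqref{e:cob}
gives $\cl{1\ot\delta(ha)}=\cl{h\ot\delta(a)}=\cl{1\ot h\delta(a)}$. So
$\delta$ is $H$-linear by \eqref{e:free}. As $\tau$ is $H$-linear,
\eqref{e:delta} gives $\delta+\tau\delta=\delta_{r+\tau r}$. So $\delta$ is
skew-symmetric if and only if (1) holds.

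\smallskip\noindent\emph{The cocycle condition.}
Let $A=A_1+A_2$ and $B=B_1+B_2$. By Proposition~\ref{p:lie},
\[
[A,[B,r_{12}]]-[B,[A,r_{12}]]=[[A,B],r_{12}]
\]
in $\g_{\{\alpha,\beta,1,2\}}=(H\ot H)\ot_H(L\ot L)$. This is
\eqref{e:cocycle}, term by term. Indeed,
$[B,r_{12}]=\cl{1^\beta\ot\delta(b)^{12}}$ by \eqref{e:cob}, so the first term
is $a*\delta(b)$ by \eqref{e:act}. Exchanging $a$ with $b$ and $\alpha$ with
$\beta$ shows that the second is $(\sigma\ot_H\id)(b*\delta(a))$. If
$[a*b]=(f\ot g)\ot_He$, then
$[A,B]=\sum_{k=1}^2\cl{f^\alpha\ot g^\beta\ot e^k}$, so the right side is
$(f\ot g)\ot_H\delta(e)$ by \eqref{e:cob}.

\smallskip\noindent\emph{The co-Jacobi identity.}
Assume (1). By Proposition~\ref{p:lie}, the map $D=[A_1+A_2+A_3,\,\cdot\,]$ is
a derivation of $\g$. We have $[A_m,r_{kl}]=0$ for $m\ne k,l$, so
\eqref{e:cob} gives
\begin{equation}\label{e:D}
s_{kl}:=Dr_{kl}=\cl{1^\alpha\ot\delta(a)^{kl}},\qquad
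DC=\cl{1^\alpha\ot\mu_3(a\cdot[[r,r]])^{123}}.
\end{equation}
Write $\delta(a)=a'\ot a''$. Apply \eqref{e:cob} with $t=r$ three times: to
$a''$ with $u=1^\alpha\ot(a')^1$, to $a''$ with $u=1^\alpha\ot(a')^2$, and to
$a'$ with $u=1^\alpha\ot(a'')^3$. This yields the three terms of
$\coJ_\delta(a)$:
\[
\cl{1^\alpha\ot\coJ_\delta(a)^{123}}
=[s_{12}+s_{13},r_{23}]-[s_{21}+s_{23},r_{13}]-[s_{13}+s_{23},r_{12}].
\]
On the other hand, applying the derivation $D$ to \eqref{e:cybe} gives
\[
DC=[s_{12}+s_{13},r_{23}]-[-s_{12}+s_{23},r_{13}]-[s_{13}+s_{23},r_{12}].
\]
The right sides agree, because $s_{21}=-s_{12}$ by the skew-symmetry of
$\delta$. Now \eqref{e:main} follows from \eqref{e:D} and \eqref{e:free}.
Thus, given (1), the co-Jacobi identity is equivalent to~(2).
\end{proof}

\begin{remark}
The quasitriangular structures of \cite[Definition 5.4]{BL} are defined by
(1) together with $[[r,r]]\in H_+L^{\ot3}$. By \eqref{e:cybe}, the latter
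condition is exactly the usual CYBE $C=0$ in $\g$. It implies (2), by
\eqref{e:D} and \eqref{e:free}.
\end{remark}

\end{document}
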